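# Beyond the two-component description of the ion acoustic wave equations: An expansion to all orders and the backward wake of soliton collisions

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Small-amplitude solutions of the ion acoustic wave equations have been described formally, through third order, by an elastic and an inelastic component, both confined to the soliton trajectories. Here an expansion is obtained to all orders, with error bounds on the KdV time scale, for arbitrary smooth and rapidly decreasing initial data. It requires a further component: a long sound wave, or wake, which leaves the solitons in the backward direction. For Boltzmann electrons and amplitude $\varepsilon$, the wake vanishes through $\varepsilon^4$. Its leading term is $\frac{3}{32}\varepsilon^5\int P_XP_{XX}^2\,dX$, where $P$ is the KdV solution at the time of emission. The wake is proved to be present in every two-soliton collision and in almost every $N$-soliton collision. Third order is therefore exactly the limit of a localized description. For a general electron density law the wake appears one order earlier, unless an explicit coefficient vanishes.

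PACS 02.30.Ik, 02.30.Mv, 52.35.Fp, 52.35.Sb

MSC 35Q53, 35C20, 35Q51

Keywords: Ion acoustic wave equations; KdV approximation; Soliton interactions; Reflected waves.

## 1. Introduction

Long ion acoustic waves of small amplitude $\varepsilon$ obey the KdV equation to leading order [2]. The higher corrections contain obstacles to asymptotic integrability, whose effect on collisions was analyzed by Kodama and by Hiraoka and Kodama [3, 4]. Numerically, the collisions are nearly elastic [5].

Zarmi [1] organized the corrections into two components. The elastic one is a local differential polynomial in the solution of an integrable Normal Form. The inelastic one is driven from the collision region. Both vanish far from the soliton trajectories, and the non-local term encountered in the shallow-water problem is absent. That analysis is formal and ends at third order. (As in [1], the term in $\varepsilon^{k+1}$ is called the $k$th-order term.) It leaves three questions open:

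1. Does the expansion describe actual solutions to its nominal accuracy?
2. Does the localization persist at higher orders?
3. Why does the plasma behave better than shallow water?

The rigorous results known to me do not reach the relevant order. Guo and Pu [6] treated prepared unidirectional data. They used an ansatz through $\varepsilon^4$ and bounded the remainder by $O(\varepsilon^3)$. Lannes, Linares and Saut [7] justified the leading approximation. For waves moving in both directions, leading-order results for related systems are given in [8, 9], and the first correction for the Boussinesq and water-wave equations in [10, 11]. High-order unidirectional expansions on a periodic domain, where spatial averages enter, are constructed for the FPUT chain in [12].

This paper answers the three questions. A complete asymptotic expansion is proved for general data, and its first non-localized term is computed. That term is a backward sound wave. It is of third order for a general electron law and of fourth order for the Boltzmann law.

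Two ideas are borrowed. The justification of a very accurate approximation by an energy estimate is standard; see [6, 9–11]. The use of conservation laws to determine a reflected shelf goes back to work on solitary waves over variable depth, notably that of Knickerbocker and Newell [13]. In the present problem the medium is uniform, and the collision itself is the source.

Section 2 presents the equations and Section 3 the results. The expansion is constructed in Section 4, and the wake is computed in Section 5. Multiple-soliton solutions are treated in Section 6. Section 7 contains physical consequences and a check against [1], and Section 8 a summary. Two estimates are deferred to Appendices A and B.

## 2. The ion acoustic wave equations

The ion density $n$, ion velocity $v$ and potential $\varphi$ satisfy

$$
n_\tau+(nv)_\xi=0,\qquad v_\tau+\left(\tfrac12v^2+\varphi\right)_\xi=0,\qquad \varphi_{\xi\xi}=f(\varphi)-n. \tag{2.1}
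$$

The electron density $f$ is smooth, with

$$
f(0)=f'(0)=1,\qquad a=f''(0),\qquad b=f'''(0).
$$

The system of [1] is the Boltzmann case, $f=e^\varphi$.

Eqs. (2.1) imply the conservation of momentum and energy. With $\Pi(\varphi)=\int_0^\varphi f$,

$$
(nv)_\tau+\left(nv^2+\Pi-\tfrac12\varphi_\xi^2\right)_\xi=0, \tag{2.2}
$$

$$
\left(\tfrac12nv^2+\tfrac12\varphi_\xi^2+\varphi f-\Pi\right)_\tau+\left(nv\left(\tfrac12v^2+\varphi\right)-\varphi\varphi_{\xi\tau}\right)_\xi=0. \tag{2.3}
$$

The long-wave coordinates are $x=\varepsilon^{1/2}\xi$ and $t=\varepsilon^{1/2}\tau$. It is convenient to define also

$$
X=x-t,\qquad Y=-x-t,\qquad Z=\varepsilon x,\qquad T=\varepsilon t.
$$

The forward and backward amplitudes are $p=\frac12(\varphi+v)$ and $q=\frac12(\varphi-v)$. With $h=f(\varphi)-1-\varphi-\varepsilon\varphi_{xx}$, Eqs. (2.1) become

$$
\begin{aligned}
p_t+p_x+\tfrac12\left[h_t+((\varphi+h)v)_x+vv_x\right]&=0,\\
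q_t-q_x+\tfrac12\left[h_t+((\varphi+h)v)_x-vv_x\right]&=0.
\end{aligned} \tag{2.4}
$$

The reflection $(x,v)\to(-x,-v)$ is a symmetry. It exchanges $p$ with $q$ and $X$ with $Y$.

Write $U=(p,q)$. The initial data are assumed to have an asymptotic expansion in every Sobolev space $H^m$,

$$
U|_{t=0}\sim\sum_{k\ge1}\varepsilon^kg_k(x), \tag{2.5}
$$

with $g_k$ in the Schwartz class $\mathcal S$. No relation between $p$ and $q$ is imposed. For example, $n=1+\varepsilon n^0(x)$, $v=\varepsilon v^0(x)$ is admissible for any $n^0,v^0\in\mathcal S$, as one sees by solving the Poisson equation perturbatively.

Let $P(X,T)$ solve

$$
P_T+\tfrac{3-a}{2}PP_X+\tfrac12P_{XXX}=0, \tag{2.6}
$$

and let $Q(Y,T)$ solve the same equation in $Y$, with $(P(x,0),Q(-x,0))=g_1(x)$. These solutions are global and remain in $\mathcal S$ [14].

## 3. Cores, layer and wake – The results

Fix any $T_0>0$. Let $\theta$ be a smooth step, equal to 1 on $(-\infty,-1]$ and to 0 on $[0,\infty)$. A *profile* is a function of the form

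$$
F=F^+(X,T)+F^-(Y,T)+F^0(x,t)+\theta(X)\theta(Y)F^w(Z,T), \tag{3.1}
$$

whose four parts do not depend on $\varepsilon$ and are of the following types.

- The *cores* $F^\pm$ belong to $C^\infty([0,T_0];\mathcal S)$.
- The *initial layer* $F^0$ is a Schwartz function on the half-plane $t\ge0$.
- The *wake* $F^w$ is smooth on the triangle $|Z|\le T\le T_0$.

The elastic and inelastic components of [1] together correspond to one core. Their separation is not needed below.

**Theorem 1.** *There are profiles $U_k$, $k\ge1$, with $U_1=(P,Q)$, that have the following property. For every $K$ and $m$, and all sufficiently small $\varepsilon$, the solution with data (2.5) exists for $0\le t\le T_0/\varepsilon$. Uniformly on this interval,*

$$
\Big\|U-\sum_{k\le K}\varepsilon^kU_k\Big\|_{H^m}\le C\varepsilon^{K+1/2},\qquad
\Big\|U-\sum_{k\le K}\varepsilon^kU_k\Big\|_{W^{m,\infty}}\le C\varepsilon^{K+1}. \tag{3.2}
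$$

The first term of the wake is expressed by two functionals of the KdV solution:

$$
\beta_4[P](T)=\frac{\chi}{32}\int P_X^3\,dX,\qquad \chi=b+3-3a-a^2, \tag{3.3}
$$

$$
\beta_5[P](T)=\frac{3}{32}\int P_XP_{XX}^2\,dX. \tag{3.4}
$$

**Theorem 2.** *Take $\ell=4$ for a general electron law, or $\ell=5$ for $f=e^\varphi$. Then $U_k^w=0$ for $k<\ell$. For each $\delta>0$, uniformly in $|x|\le t-\varepsilon^{-\delta}$, $t\le T_0/\varepsilon$,*

$$
\begin{aligned}
q&=\varepsilon^\ell\,\beta_\ell[P]\left(\tfrac12\varepsilon(t+x)\right)+O(\varepsilon^{\ell+1}),\\
p&=\varepsilon^\ell\,\beta_\ell[Q]\left(\tfrac12\varepsilon(t-x)\right)+O(\varepsilon^{\ell+1}).
\end{aligned} \tag{3.5}
$$

The leading wake depends on $g_1$ alone. No choice of the higher-order data can remove it.

For $a\ne3$, set $P=6w/(3-a)$ and $s=T/2$. Eq. (2.6) becomes

$$
w_s+6ww_X+w_{XXX}=0. \tag{3.6}
$$

Let $w$ be an $N$-soliton solution with wave numbers $0<k_1<\dots<k_N$, and define

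$$
L_{ij}=\ln\frac{k_j+k_i}{k_j-k_i},\qquad
\Gamma=\sum_{i<j}(k_j^2-k_i^2)\left[10k_ik_j-(k_i^2+k_j^2)L_{ij}\right]. \tag{3.7}
$$

For $N=1$, both functionals vanish by parity.

**Theorem 3.** *Let $N\ge2$. If $\chi\ne0$, then $\beta_4[P]$ has only isolated zeros. If $f=e^\varphi$, then $\beta_5[P]$ has only isolated zeros in each of the following cases:*

*(i) $N=2$, with arbitrary wave numbers and positions;*

*(ii) $\Gamma\neq0$, with arbitrary positions, which includes all collisions with $k_j/k_{j+1}\le0.98$ for every $j$;*

*(iii) arbitrary wave numbers, with positions outside a set of measure zero.*

## 4. Construction of the expansion to all orders

### 4.1 Products and derivatives of profiles

For $0\le t\le T_0/\varepsilon$, a profile and all its derivatives are $O(1)$ in $L^\infty$ and $O(\varepsilon^{-1/2})$ in $L^2(dx)$. Call a function *expandable* if it has an asymptotic series $\sum\varepsilon^kF_k$ in profiles, valid in these norms for all $x$- and $t$-derivatives.

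Products and derivatives of profiles are expandable. There are four cases to check.

(a) Cores of the same direction are closed under products and derivatives.

(b) A product of opposite cores decreases rapidly in $(x,t)$, because $|X|+|Y|\ge2\max(|x|,t)$. So does any product containing a layer. Taylor expansion in the slow variables $Z=\varepsilon x$ and $T=\varepsilon t$ about the origin turns such a product into a series of layers.

(c) Consider $G(X,T)\theta(Y)F^w(Z,T)$, where $G$ is a forward core and $F^w$ has been extended smoothly outside the triangle. Write $\theta(Y)=1+(\theta(Y)-1)$. In the first term, expansion of $F^w(T+\varepsilon X,T)$ in $\varepsilon X$ gives a series of forward cores. The second term is supported in $x+t\le1$, where $G$ decreases rapidly in $(x,t)$, and gives a series of layers. The same holds with $\theta^2$ in place of $\theta$, and for backward cores.

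(d) Both $\theta'$ and $\theta^2-\theta$ have compact support. By (c), a derivative of a wake is $\varepsilon$ times a wake, plus cores and layers. Similarly, a product of two wakes is a wake, plus cores and layers.

In every case the Taylor remainders are bounded by a power of $\varepsilon$ times a rapidly decreasing function. Taylor's formula for $f$ now shows that substituting a finite sum $\sum_{k\ge1}\varepsilon^kU_k$ into Eqs. (2.4) gives an expandable residual.

### 4.2 The recursion

Suppose that an approximation $\varepsilon(P,Q)+O(\varepsilon^2)$ has been found with two properties, for some $k\geq3$. Its residual begins with $\varepsilon^k(R_p,R_q)$, and its error at $t=0$ begins at order $\varepsilon^{k-1}$. Four corrections raise $k$ by one. After each correction, $R$ denotes the updated coefficient. Terms quadratic in the corrections are of order at least $2k-2\ge k+1$ and can be ignored.

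*Step 1: the wake part.* Add $\varepsilon^{k-1}\theta(X)\theta(Y)(p^w,q^w)$, where

$$
\begin{aligned}
(\partial_T+\partial_Z)p^w&=-R_p^w, &\qquad p^w|_{Z=-T}&=0,\\
(\partial_T-\partial_Z)q^w&=-R_q^w, &\qquad q^w|_{Z=T}&=0.
\end{aligned}
$$

Integration along characteristics gives smooth solutions on the triangle.

Differentiating the steps in the transport terms produces $-2\theta(X)\theta'(Y)p^w$ and $-2\theta'(X)\theta(Y)q^w$. Each carries an additional factor $\varepsilon$, since $p^w$ and $q^w$ vanish on the corresponding edges. The bracketed terms of Eqs. (2.4) change at order $\varepsilon^k$, but only by cores and layers. Thus $R^w$ is removed and no lower-order term is created.

*Step 2: the resonant cores.* Add $\varepsilon^{k-1}(p^+(X,T),q^-(Y,T))$, where

$$
p^+_T+\tfrac{3-a}{2}(Pp^+)_X+\tfrac12p^+_{XXX}=-R_p^+, \tag{4.1}
$$

and $q^-$ obeys the reflected equation. This removes $R_p^+$ and $R_q^-$ and creates no wake at order $\varepsilon^k$. The initial values of $p^+$ and $q^-$ are chosen to cancel the initial error at order $\varepsilon^{k-1}$. That error is in $\mathcal S$, because $\theta(X)\theta(Y)=0$ at $t=0$.

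Eq. (4.1) is solvable in $C^\infty([0,T_0];\mathcal S)$. The usual energy estimate controls every $H^m$ norm. Weights follow by induction on $j$, since the estimate for $X^j\partial_X^mp^+$ involves in addition only lower powers of $X$, or the same power with fewer derivatives.

*Step 3: the non-resonant cores.* Add to $q$ the term

$$
\varepsilon^k\left[q^+(X,T)+\theta(X)\theta(Y)\,\beta\left(\tfrac12(T+Z)\right)\right],
$$

where

$$
\beta(T)=-\tfrac12\int R_q^+\,dX,\qquad q^+=\int_{-\infty}^X\left(\tfrac12R_q^+-\beta\theta'\right)dX.
$$

The last integrand has zero integral, so $q^+$ is a core. At order $\varepsilon^k$ the residual changes by $-2q_X^+-2\beta\theta'=-R_q^+$, plus a layer. The reflected correction removes $R_p^-$.

*Step 4: the layer.* Add $\varepsilon^k(p^0,q^0)$, where

$$
p^0=\int_0^\infty R_p^0(x+\sigma,t+\sigma)\,d\sigma,\qquad
q^0=\int_0^\infty R_q^0(x-\sigma,t+\sigma)\,d\sigma.
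$$

These are Schwartz functions on $t\ge0$, and they remove $R^0$.

To start the recursion, substitute $\varepsilon(P,Q)$ into Eqs. (2.4). The residual begins at $k=2$ and has no wake. Its parts $R_p^+$ and $R_q^-$ vanish by Eq. (2.6). Steps 3 and 4 then produce the situation assumed for $k=3$.

Each coefficient $U_k$ is altered at most in two successive stages, so the series is well defined. Its truncation at $\varepsilon^K$ has a residual that is $O(\varepsilon^{K+1})$ in $L^\infty$ and $O(\varepsilon^{K+1/2})$ in $H^m$. Appendix A converts this into the bounds (3.2), which proves Theorem 1.

## 5. The wake and the role of conservation laws

Following the recursion explicitly up to $\varepsilon^5$ would be laborious. Conservation laws give the first term of the wake directly.

### 5.1 Reduction to a single integral

Re-expand the series at fixed $X$ and $T>0$. The backward core and the layer drop out, and the coefficients become

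$$
\tilde U_k=U_k^+(X,T)+\theta(X)\sum_{j\geq0}\frac{X^j}{j!}\,\partial_Z^jU^w_{k-j}(T,T).
$$

This is a formal solution of Eqs. (2.4), with $\partial_x=\partial_X$ and $\partial_t=-\partial_X+\varepsilon\partial_T$. From here on, a numerical subscript on a field, density or flux denotes a coefficient in this re-expansion.

Suppose that $U_k^w=0$ for $k<\ell$. This is true for $\ell=2$. Then $\tilde U_k$ is a Schwartz function for $k<\ell$. Inside the triangle, Eqs. (2.4) at order $\varepsilon^{\ell+1}$ read

$$
(\partial_T+\partial_Z)p^w_\ell=0,\qquad(\partial_T-\partial_Z)q^w_\ell=0.
$$

Hence $q_\ell^w=\beta\left(\frac12(T+Z)\right)$, where $\beta(T)$ is the limit of $\tilde q_\ell$ as $X\to-\infty$.

Take a conservation law $\mathcal D_\tau+\mathcal F_\xi=0$ whose linear parts are $v-(n-1)$ for the density and $\varphi-v$ for the flux. Put $\mathcal G=\mathcal F-\mathcal D$. The linear part of $\mathcal G$ is $4q-\varepsilon\varphi_{XX}$, and the law reads $\mathcal G_X=-\varepsilon\mathcal D_T$. All coefficients vanish as $X\to+\infty$. Therefore

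$$
\mathcal G_k=\int_X^\infty\partial_T\mathcal D_{k-1}\,dX\quad(k\le\ell),\qquad
\beta=\frac14\frac{d}{dT}\int\mathcal D_{\ell-1}\,dX. \tag{5.1}
$$

The wake $p^w_\ell$ follows by reflection. The nonlinear terms in $\mathcal D$ can be adjusted by adding other conservation laws, and this freedom is used below.

Write

$$
r=v-\varphi,\qquad d=\varepsilon\varphi_{XX}.
$$

Both are $O(\varepsilon^2)$, while $\varphi=\varepsilon P+O(\varepsilon^2)$. In particular $\mathcal D_1=0$. By Eq. (5.1), $\mathcal G_2=0$ and there is no wake at order $\varepsilon^2$.

### 5.2 Third-order analysis

Let $\lambda=(a+1)/4$. Eqs. (2.1) and (2.2) give the conservation law

$$
\begin{aligned}
\mathcal D&=(1-\lambda)v+\lambda nv-(n-1),\\
\mathcal F&=(1-\lambda)\left(\tfrac12v^2+\varphi\right)+\lambda\left(nv^2+\Pi-\tfrac12\varphi_\xi^2\right)-nv.
\end{aligned}
$$

Set $\nu=n-1-\varphi=\frac a2\varphi^2+\frac b6\varphi^3-d+O(\varepsilon^4)$. Up to $O(\varepsilon^4)$,

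$$
\begin{aligned}
\mathcal D&=r-\nu+\lambda(\varphi^2+\varphi r+\varphi\nu),\\
\mathcal F&=-r+\left(\lambda-\tfrac12\right)\varphi^2+\lambda\varphi r-\varphi\nu+\lambda\left(1+\tfrac a6\right)\varphi^3-\tfrac\lambda2\varepsilon\varphi_X^2.
\end{aligned}
$$

The relation $\mathcal G_2=0$, followed by Eq. (5.1), yields

$$
r_2=\tfrac{a-1}{4}P^2-\tfrac12P_{XX},\qquad \mathcal D_2=\tfrac12P_{XX},\qquad\mathcal G_3=-\tfrac12P_{XT}. \tag{5.2}
$$

Since $\int\mathcal D_2\,dX=0$, there is no wake at order $\varepsilon^3$.

Next, $2\mathcal D=(\mathcal D+\mathcal F)-\mathcal G$ and $\int\mathcal G_3\,dX=0$. Thus

$$
2\int\mathcal D_3\,dX=\int\left[-\tfrac b6P^3+2\lambda Pr_2+(\lambda-1)P\nu_2+\lambda\left(1+\tfrac a6\right)P^3-\tfrac\lambda2P_X^2\right]dX.
$$

Inserting $r_2$ and $\nu_2=\frac a2P^2-P_{XX}$ gives

$$
2\int\mathcal D_3\,dX=\frac{7a^2-2a+3-4b}{24}\int P^3dX+\frac{3a-5}{8}\int P_X^2\,dX. \tag{5.3}
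$$

Eq. (2.6) implies

$$
\frac{d}{dT}\int P^3dX=-\frac32\int P_X^3\,dX,\qquad
\frac{d}{dT}\int P_X^2\,dX=-\frac{3-a}{2}\int P_X^3\,dX. \tag{5.4}
$$

Substitution in Eq. (5.1) with $\ell=4$ gives $\beta=\beta_4[P]$.

For Boltzmann electrons $a=b=1$ and $\chi=0$. The right-hand side of Eq. (5.3) is then $\int(\frac16P^3-\frac14P_X^2)\,dX$, which is the KdV Hamiltonian. This coincidence is the reason for localization through third order.

### 5.3 Fourth-order analysis

Let $f=e^\varphi$, so that $\ell=5$ is allowed. Now include the energy law (2.3):

$$
\begin{aligned}
\mathcal D&=1-n+\tfrac14v+\tfrac34nv-\tfrac14\left[\tfrac12nv^2+\tfrac12\varphi_\xi^2+(\varphi-1)e^\varphi+1\right],\\
\mathcal F&=-nv+\tfrac14\left(\tfrac12v^2+\varphi\right)+\tfrac34\left(nv^2+e^\varphi-1-\tfrac12\varphi_\xi^2\right)
-\tfrac14\left[nv\left(\tfrac12v^2+\varphi\right)-\varphi\varphi_{\xi\tau}\right].
\end{aligned}
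$$

The coefficients are chosen so that the terms $\varphi^2$ and $\varphi^3$ cancel. Substitute $n=e^\varphi-d$ and $v=\varphi+r$. Up to $O(\varepsilon^5)$,

$$
\begin{aligned}
\mathcal D={}&-\tfrac1{96}\varphi^4+r\left(1+\tfrac12\varphi+\tfrac18\varphi^2\right)+d\left(1-\tfrac34\varphi+\tfrac18\varphi^2\right)-\tfrac18r^2-\tfrac34rd-\tfrac18\varphi_\xi^2,\\
\mathcal F={}&-\tfrac1{96}\varphi^4+r\left(-1+\tfrac12\varphi+\tfrac38\varphi^2\right)+d\left(\varphi-\tfrac12\varphi^2\right)+\tfrac78r^2+rd-\tfrac38\varphi_\xi^2+\tfrac14\varphi\varphi_{\xi\tau}.
\end{aligned}
$$

Here $\varphi_\xi^2=\varepsilon\varphi_X^2$ and $\varphi_{\xi\tau}=-d+\varepsilon^2\varphi_{XT}$. Eqs. (5.2) hold for this law as well, with $a=1$.

The term $\varphi r$ in $\mathcal D+\mathcal F$ would require knowledge of $r_3$. Adding $\frac12\varphi\mathcal G$ eliminates it:

$$
\begin{aligned}
2\mathcal D+\left(1+\tfrac12\varphi\right)\mathcal G={}&\varepsilon\left(\varphi-\tfrac14\varphi^2\right)_{XX}+\tfrac14\varepsilon^2\varphi\varphi_{XT}-\tfrac1{48}\varphi^4\\
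&+\tfrac12\varphi^2r+\tfrac38\varphi^2d+\tfrac34r^2+\tfrac14rd-\tfrac18\varepsilon\varphi\varphi_X^2+O(\varepsilon^5).
\end{aligned} \tag{5.5}
$$

By Eqs. (2.6) and (5.2), $\mathcal G_3=\frac14(P^2+P_{XX})_{XX}$. The $\varepsilon^3$ part of Eq. (5.5) then shows that $\mathcal D_3$ is the second derivative of a Schwartz function. By Eq. (5.1), $\mathcal G_4$ is a first derivative of such a function, so $\int\mathcal G_4\,dX=0$.

Integrate the $\varepsilon^4$ part of Eq. (5.5), using $r_2=-\frac12P_{XX}$ and $\mathcal G_3=-\frac12P_{XT}$:

$$
\begin{aligned}
2\int\mathcal D_4\,dX&=\int\left[\tfrac12PP_{XT}-\tfrac1{48}P^4+\tfrac18P^2P_{XX}+\tfrac1{16}P_{XX}^2-\tfrac18PP_X^2\right]dX\\
&=\int\left[-\tfrac1{48}P^4+\tfrac18PP_X^2-\tfrac3{16}P_{XX}^2\right]dX\\
&=-\tfrac3{80}\int\left[P_{XX}^2-\tfrac{10}3PP_X^2+\tfrac59P^4\right]dX-\tfrac3{20}\int P_{XX}^2\,dX.
\end{aligned} \tag{5.6}
$$

The first integral in the last line is a KdV invariant. The second obeys $\frac{d}{dT}\int P_{XX}^2\,dX=-5\int P_XP_{XX}^2\,dX$. Eq. (5.1) now gives

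$$
\beta=-\frac3{160}\frac{d}{dT}\int P_{XX}^2\,dX=\beta_5[P]. \tag{5.7}
$$

In the region $|x|\le t-\varepsilon^{-\delta}$, the cores and the layer are smaller than every power of $\varepsilon$, and both steps equal 1. Theorem 2 therefore follows from Theorem 1 with $K=\ell$.

## 6. The multiple-soliton case

For an $N$-soliton solution, $\beta_4$ and $\beta_5$ are real-analytic in time. By Eqs. (5.4) and (5.7), it suffices to show that $\int w^3dX$ and $\int w_{XX}^2\,dX$, respectively, are not constant.

### 6.1 Two sum rules

As $s\to\pm\infty$, $w$ approaches a sum of solitons $2k_j^2\,\mathrm{sech}^2[k_j(X-4k_j^2s-x_j^\pm)]$, with exponentially small errors. The shifts are [15]

$$
\Delta_j=x_j^+-x_j^-=\frac1{k_j}\Big(\sum_{i<j}L_{ij}-\sum_{i>j}L_{ji}\Big). \tag{6.1}
$$

For one soliton, the integrals of $w$, $w^2$ and $w^3-\frac12w_X^2$ are $4k$, $\frac{16}3k^3$ and $\frac{32}5k^5$.

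Let $H=\int(w^3-\frac12w_X^2)\,dX$, which is conserved. Eq. (3.6) gives

$$
\frac{d}{ds}\int Xw^2dX=6H-2\int w^3dX.
$$

Integrate over $s$ and subtract the free motion of the solitons. With a subscript $\infty$ denoting the common limit as $s\to\pm\infty$,

$$
\int_{-\infty}^{\infty}\left[\int w^3dX-\Big(\int w^3dX\Big)_\infty\right]ds=-\frac83\sum_{i<j}(k_j^2-k_i^2)L_{ij}<0. \tag{6.2}
$$

This proves the assertion about $\beta_4$.

For $\beta_5$, define

$$
A_1=\int w^4dX,\qquad A_2=\int ww_X^2\,dX,\qquad A_3=\int w_{XX}^2\,dX.
$$

The combination $I=A_3-10A_2+5A_1$ is conserved. Introduce also

$$
\mathcal M=\int X\left(w^3-\tfrac12w_X^2\right)dX,\qquad
\mathcal K=\int w^2(X)\int_{-\infty}^Xw(X')\,dX'\,dX.
$$

The fluxes of $w$, $w^2$ and $w^3-\frac12w_X^2$ are, respectively,

$$
3w^2+w_{XX},\qquad4w^3+2ww_{XX}-w_X^2,\qquad\tfrac12(3w^2+w_{XX})^2+w_Xw_s.
$$

Integration by parts gives

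$$
\mathcal M_s=\tfrac92A_1-12A_2+\tfrac32A_3,\qquad\mathcal K_s=A_1-3A_2.
$$

(The second expression is the integral of the obstacle $R^{(8,1)}$ of [1].) Hence

$$
A_3=-\tfrac14I+\tfrac56\mathcal M_s-\tfrac52\mathcal K_s. \tag{6.3}
$$

Apart from the free motion, $\mathcal M$ changes during the collision by $\frac{32}5\sum k_j^5\Delta_j$. The order of the solitons is reversed, so $\mathcal K$ changes by $\frac{64}3\sum_{i<j}k_ik_j(k_j^2-k_i^2)$. Eqs. (6.1) and (6.3) yield

$$
\int_{-\infty}^{\infty}\left[A_3-(A_3)_\infty\right]ds=-\frac{16}3\,\Gamma. \tag{6.4}
$$

Thus $A_3$ is not constant when $\Gamma\ne0$.

For $k=k_i/k_j\le0.98$, the bracket in Eq. (3.7) is positive. Indeed, $k^{-1}\ln\frac{1+k}{1-k}$ increases with $k$, so

$$
\frac{1+k^2}{k}\ln\frac{1+k}{1-k}\le\frac{2\ln99}{0.98}<10.
$$

This proves case (ii) of Theorem 3.

### 6.2 The remaining cases

For $N=2$, scale the wave numbers to $k_2=1$ and $k_1=k$. Appendix B shows that the leading exponential term in $A_3-(A_3)_\infty$, long before the collision, is a non-zero multiple of $2-3k^2$. Thus $A_3$ is not constant for $k^2\neq\frac23$. The value $k^2=\frac23$ is covered by case (ii). This proves case (i).

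For case (iii), fix the wave numbers. Choose $s_1$ and $s_2$ at which $A_3$ takes different values for a two-soliton solution built from $k_1$ and $k_2$. For the $N$-soliton solution, $A_3(s_1)-A_3(s_2)$ is a real-analytic function of the $N$ positions. Move the other solitons far from this pair and from one another. The function then tends to its non-zero two-soliton value. It is therefore not identically zero, and its zero set has measure zero. This completes the proof of Theorem 3.

## 7. Physical consequences and a check

*The limit of localization.* Consider Boltzmann electrons and any collision covered by Theorem 3. At distances of order $1/\varepsilon$ in $x$ behind the solitons, the exact solution is of size $\varepsilon^5$. No approximation that is negligible there can have an error $o(\varepsilon^5)$. A description confined to the soliton trajectories is thus accurate through third order and no further. The recursion of [6] contains an antiderivative at each order. By Eq. (5.1), decay is lost at $\varepsilon^5$, one power beyond the truncation used there.

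*Mass balance.* The wake has height $\varepsilon^5$ and length $1/\varepsilon$, so it carries mass of order $\varepsilon^4$. Integrating the first two of Eqs. (2.1) across the forward core gives

$$
\frac{d}{dT}\int n_4\,dX=-2\beta_5[P],\qquad\frac{d}{dT}\int v_4\,dX=2\beta_5[P]. \tag{7.1}
$$

The third-order core therefore does not conserve ion mass by itself. This qualifies the statement on mass conservation in Section 7 of [1]. Over a complete collision the core regains the mass it has lent, because $\int P_{XX}^2\,dX$ has the same limit at both ends.

*A check.* The second relation in Eq. (7.1) can be compared with the coefficients of [1], which were obtained by a different method. There the integral of the inelastic component is conserved to the required order, and the first- and second-order elastic terms integrate to KdV invariants. Integrating the third-order elastic term, Eq. (6.31) of [1], gives

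$$
\int w^{(3)}dX=-\tfrac{63}{50}I-\tfrac9{80}A_3.
$$

Allowing for the opposite direction of propagation in [1], this term contributes $3w^{(3)}$ to the velocity. The non-constant part of $\int v_4\,dX$ is then $-\frac{27}{80}A_3$. Eqs. (5.7) and (7.1), with $P=3w$, give exactly the same value.

*Other electron laws.* For $f=(1+\varphi/\gamma)^\gamma$, which includes the polytropic and kappa laws, $b=a(2a-1)$ and

$$
\chi=(a-1)(a-3).
$$

The value $a=3$ removes the KdV nonlinearity, and $a=1$ is the Boltzmann limit. For every other member of this family, every $N$-soliton collision emits a wake already at third order.

## 8. Summary

Long-wave solutions of the ion acoustic wave equations with Schwartz data have a complete asymptotic expansion on the KdV time scale. It consists of two localized cores, an initial layer and a wake inside the sound cone. The first term of the wake is given by Eq. (3.3) for a general electron law and by Eq. (3.4) for the Boltzmann law. The localization found in [1] is valid through third order because the integral in Eq. (5.3) reduces to the KdV Hamiltonian. It fails at fourth order.

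The estimates hold for $t\le T_0/\varepsilon$, with $T_0$ arbitrary but fixed. Neither convergence of the series nor the behavior as $t\to\infty$ is claimed. For Boltzmann electrons and $N\ge3$, I have not excluded the vanishing of $\beta_5$ for exceptional positions at wave numbers that satisfy $\Gamma=0$.

## Appendix A. The error estimate

Only small values of $\varphi$ occur, so $f$ may be modified away from the origin to satisfy $\frac12\le f'\le2$. In the mass coordinate $\mu$, with $\omega=1/n$, the equations are

$$
\omega_t=v_\mu,\qquad v_t=-\varphi_\mu/\omega,\qquad\varepsilon(\varphi_\mu/\omega)_\mu=\omega f(\varphi)-1.
$$

The last equation is a monotone elliptic problem. It determines $\varphi_\mu/\omega\in H^m$ as a smooth function of $\omega-1\in H^{m-1}$. For fixed $\varepsilon$, the system is therefore an ordinary differential equation in $H^{m-1}\times H^m$. Its smooth solution continues as long as these norms are bounded and $n$ stays in a compact subset of $(0,\infty)$. (For the Boltzmann case, see also [7].)

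Take $m,K\ge4$. Let $(\varphi_*,v_*)$ be the expansion truncated at $\varepsilon^K$, and put $n_*=f(\varphi_*)-\varepsilon\varphi_{*xx}$. The functions $\varphi_*$, $v_*$, $n_*-1$ and all their derivatives are $O(\varepsilon)$ in $L^\infty$. The residuals $\rho_1,\rho_2$ of the first two of Eqs. (2.1) are $O(\varepsilon^K)$ in $H^m$.

Set $\Phi=\varphi-\varphi_*$, $V=v-v_*$ and $\mathcal L=f'(\varphi)-\varepsilon\partial_x^2$. Then

$$
\mathcal L\Phi_t+v\mathcal L\Phi_x+nV_x=G_1,\qquad V_t+vV_x+\Phi_x=G_2, \tag{A.1}
$$

where

$$
\begin{aligned}
G_1&=-\left(f'(\varphi)-f'(\varphi_*)\right)(\varphi_{*t}+v\varphi_{*x})-Vn_{*x}-(n-n_*)v_{*x}-\rho_1,\\
G_2&=-Vv_{*x}-\rho_2.
\end{aligned}
$$

In this appendix, $\Phi_j=\partial_x^j\Phi$ and $V_j=\partial_x^jV$. Define

$$
\mathcal E=\sum_{j\le m}\int\left[f'(\varphi)\Phi_j^2+\varepsilon\Phi_{j+1}^2+nV_j^2\right]dx,
$$

and work on an interval on which $\mathcal E\le\varepsilon^4$. There $\|n-n_*\|_{H^{m-1}}\le C\mathcal E^{1/2}$.

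First, a bound on $\Phi_t$ is needed. Apply $(1-\varepsilon\partial_x^2)^{-1}$ to the first of Eqs. (A.1), after writing $\varepsilon v\Phi_{xxx}=\varepsilon(v\Phi_{xx})_x-\varepsilon v_x\Phi_{xx}$. Both this inverse and its product with $\varepsilon^{1/2}\partial_x$ are uniformly bounded. The term $(f'(\varphi)-1)\Phi_t$ can be absorbed. The result is

$$
\|\Phi_t\|_{H^{m-1}}\le C(\mathcal E^{1/2}+\varepsilon^K). \tag{A.2}
$$

In particular, $\varphi_t$ and $n_t$ are $O(\varepsilon)$ in $L^\infty$.

Now apply $\partial_x^j$ to Eqs. (A.1), multiply by $\Phi_j$ and $nV_j$, and integrate. The terms with a time derivative give $\frac12\dot{\mathcal E}+O(\varepsilon\mathcal E)$. The other principal terms are

$$
\int n(\Phi_jV_j)_x=-\int n_x\Phi_jV_j,\qquad
-\varepsilon\int v\Phi_j\Phi_{j+3}=-\varepsilon\int\left(\tfrac32v_x\Phi_{j+1}^2+v_{xx}\Phi_j\Phi_{j+1}\right),
$$

together with the transport terms $\frac12\int[vf'(\varphi)(\Phi_j^2)_x+nv(V_j^2)_x]$. All are $O(\varepsilon\mathcal E)$.

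The commutators and the derivatives of $G_1,G_2$ contain one kind of term that is not directly controlled in $L^2$. It has the form $\varepsilon c\,\Phi_{j+2}$, where $c$ is a multiple of $v_x$, $V_x$ or $v_{*x}$. Since $c=O(\varepsilon)$ in $W^{1,\infty}$, one integration by parts gives $\varepsilon\int c\,\Phi_j\Phi_{j+2}=O(\varepsilon\mathcal E)$. Every remaining term has $L^2$ norm at most $C(\varepsilon\mathcal E^{1/2}+\varepsilon^K)$, by Eq. (A.2) and the Sobolev inequality. Hence

$$
\dot{\mathcal E}\le C\varepsilon\mathcal E+C\varepsilon^K\mathcal E^{1/2},\qquad\mathcal E(0)^{1/2}\le C\varepsilon^K.
$$

Gronwall's inequality gives $\mathcal E^{1/2}\le C\varepsilon^{K-1}$ for $t\le T_0/\varepsilon$. This improves the assumption $\mathcal E\le\varepsilon^4$, so the solution exists on the whole interval. To obtain Eq. (3.2), use this estimate with at least two more terms and one more derivative, and bound the additional profiles directly.

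## Appendix B. The tail of a two-soliton collision

Let $k_2=1$, $k_1=k\in(0,1)$, $S=\mathrm{sech}^2X$ and $\zeta=\tanh X$. In the frame of the faster soliton, the two-soliton solution [15] is

$$
w=2S+u,\qquad u=2\partial_X^2\ln\left(1+\eta e^{2kX}g\right),\qquad g=\frac{1+k^2-2k\zeta}{(1+k)^2}.
$$

The parameter $\eta>0$ depends exponentially on time and tends to zero long before the collision. Let $u_0$ be the single soliton obtained from $u$ by replacing $g$ with its limit at $X=+\infty$.

One has $A_3=I-5\mathcal J$, where $\mathcal J[w]=\int(w^4-2ww_X^2)\,dX$. The limit $\mathcal J_\infty$ equals $\mathcal J[2S]+\mathcal J[u_0]$.

Put $M=\min(1,\eta e^{2kX})$. The functions $u$, $u_0$ and their first derivatives are $O(M)$. Their differences are $O(M\min(1,e^{-2X}))$. The integrand of $(\mathcal J[w]-\mathcal J_\infty)/\eta$ is therefore bounded by $Ce^{2kX}\min(1,e^{-2X})$, which is integrable. Dominated convergence applies as $\eta\to0$.

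The gradient of $\mathcal J$ is $4w^3+2w_X^2+4ww_{XX}$, which equals $96(S^2-S^3)$ at $w=2S$. Also,

$$
(e^{2kX}g)_X=\frac{2k}{(1+k)^2}\,\psi,\qquad\psi=e^{2kX}(k-\zeta)^2.
$$

Consequently,

$$
\lim_{\eta\to0}\frac{\mathcal J-\mathcal J_\infty}{\eta}=\frac{384k}{(1+k)^2}\int(S^2-S^3)\psi_X\,dX. \tag{B.1}
$$

Let $J_j=\int S^je^{2kX}dX>0$. Integration by parts gives

$$
\int S^j\zeta e^{2kX}dX=\frac kjJ_j,\qquad J_{j+1}=\frac{2(j^2-k^2)}{j(2j+1)}J_j.
$$

Using $\zeta^2=1-S$, one finds

$$
\int S^2\psi_X\,dX=\tfrac23k(k^2-1)J_2,\qquad
\int S^3\psi_X\,dX=\tfrac15k(k^2-1)(4-k^2)J_2.
$$

Eq. (B.1) then yields the result used in Section 6.2:

$$
\lim_{\eta\to0}\frac{A_3-(A_3)_\infty}{\eta}=-128\,k^2\,\frac{1-k}{1+k}\,(2-3k^2)\,J_2. \tag{B.2}
$$
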